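\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{Thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{Defi}{Definition}
\newtheorem{Ex}{Example}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Spl}{\mathrm{Spl}}
\newcommand{\uS}{\underline{S}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uJ}{\underline{J}}

\begin{document}
\title[Complexity one actions of proper symplectic groupoids]{On the classification of complexity one Hamiltonian actions by proper symplectic groupoids}
\author{Claude}
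\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hamiltonian actions of proper symplectic groupoids whose reduced spaces have dimension at most two. For any such groupoid, regular or not, we show that the Hamiltonian structures on a given smooth action are classified up to isotopy by a cohomology class, and that a class occurs exactly when it gives the reduced surfaces positive area. For regular groupoids with compact orbit space, we show that faithful complexity one actions with surjective momentum map are locally free along the torus directions. When the isotropy groups are connected, we classify these actions by orbifold surface bundles with a splitting of the Lagrangian Dixmier--Douady class. This class obstructs multiplicity-free actions, but need not obstruct actions of complexity one: over aspherical bases with polycyclic fundamental group every torsion class is split by one.
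\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
The complexity of a Hamiltonian action is half the largest dimension of its reduced spaces. Actions of complexity zero, the multiplicity-free ones, were classified by Delzant \cite{De} for tori and by Knop \cite{Kn}, using work of Losev, for compact connected Lie groups. Mol \cite{Mol} classified the faithful ones for regular proper symplectic groupoids. He found that they exist only if the Lagrangian Dixmier--Douady class of the groupoid vanishes over the momentum image. In complexity one there is the theory of Karshon and Tolman for tori \cite{KT1,KT2,KT3} and the work of Chiang on $SU(2)$ and $SO(3)$ in dimension six \cite{Ch}. This paper concerns complexity one for proper symplectic groupoids.

Let $(\G,\Omega)\rightrightarrows M$ be such a groupoid, and let it act smoothly along a map $J:S\to M$. Write $m:\G\times_MS\to S$ for the action and $\uJ:\uS\to\uM$ for the induced map of orbit spaces. A \textbf{Hamiltonian structure} is a symplectic form $\omega$ on $S$ such that
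\begin{equation}\label{ham}
m^*\omega=\pr_S^*\omega+\pr_\G^*\Omega .
\end{equation}
A form $\beta$ is \textbf{basic} if $m^*\beta=\pr_S^*\beta$. If $\O$ is the orbit through $p\in S$, the isotropy group $\G_p$ acts on
\[
V_p:=\ker \d J_p/(\ker\d J_p\cap T_p\O).
\]
In the Hamiltonian case this is the symplectic normal representation, and its fixed subspace is the tangent space to the stratum through $p$ of the reduced space $\uJ^{-1}(\uJ(\O))$.

\begin{Defi}
We call the $\G$-space $S$ \textbf{admissible} if it is oriented and the following hold.
\begin{itemize}
\item[i)] The map $\uJ$ is proper as a map into its image.
\item[ii)] Each orbit has an invariant neighbourhood that carries a Hamiltonian structure inducing the given orientation.
\item[iii)] The complexity is at most one: $\dim V_p^{\G_p}\le2$ for all $p\in S$.
\end{itemize}
A \textbf{formal structure} on $S$ is a closed, possibly degenerate, $2$-form satisfying (\ref{ham}). Two of them are \textbf{cohomologous} if they differ by the differential of a basic $1$-form.
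\end{Defi}

The two-dimensional strata of the reduced spaces of an admissible space will be called its \textbf{reduced surfaces}. They are connected and canonically oriented, and a class of formal structures assigns a finite area to each of them (Subsection \ref{areas}). Our first theorem reduces the symplectic classification to equivariant differential topology.

\begin{Thm}[Existence and uniqueness]\label{main}
Let $(\G,\Omega)$ be any proper symplectic groupoid and let $S$ be an admissible $\G$-space.
\begin{itemize}
\item[a)] Formal structures exist if and only if a canonical class $o(S)\in H^3(\uS;\R)$ vanishes. Their cohomology classes then form an affine space over $H^2(\uS;\R)$.
\item[b)] Such a class contains a Hamiltonian structure inducing the orientation of $S$ if and only if it gives every reduced surface positive area.
\item[c)] Two Hamiltonian structures inducing the orientation of $S$ are cohomologous if and only if they are related by a $\G$-equivariant isotopy preserving $J$.
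\end{itemize}
\end{Thm}

So the moduli space of Hamiltonian structures on $S$, up to isotopy, is a convex set cut out by explicit linear inequalities. No assumption is made on the isotropy groups, or on reduced spaces that are points. Nothing of this kind holds in complexity two, even for the trivial groupoid, by the work of Taubes \cite{Ta}.

\begin{Ex}
Let $K$ be a compact Lie group, possibly non-abelian or disconnected, and let $\G$ be its cotangent groupoid. Consider two compact Hamiltonian $K$-manifolds of complexity one. By Theorem \ref{main} they are isomorphic if and only if there is an equivariant diffeomorphism $\psi$ between them that preserves the orientations and the momentum maps and satisfies $[\psi^*\omega_2-\omega_1]=0$ in the real cohomology of the orbit space. For tori, this argument is the first step of Karshon and Tolman \cite{KT1}, and the proof of part $c$ follows their idea.
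\end{Ex}

Now suppose that $\G$ is regular. Let $\pi$ be the induced Poisson structure on $M$ and let $\sT\subset\G$ be the bundle of tori formed by the identity components of the isotropy groups. Recall from \cite{CFM2} that $\uM$ is an integral affine orbifold. By a \textbf{full complexity one space} we mean a Hamiltonian space for which $\sT$ acts freely on a dense subset, $\uJ$ is proper, $J$ is surjective with connected fibers, and
\[
\dim S=2\dim M-\mathrm{rank}(\pi)+2 .
\]

\begin{Thm}[Local freeness]\label{free}
Let $\G$ be regular and proper, with $\uM$ compact and connected. Then $\sT$ acts with finite stabilizers on every full complexity one space, and all of the surfaces $J^{-1}(x)/\sT_x$ have the same area.
\end{Thm}

This is an analogue of the theorems of McDuff \cite{Mc} and Kim \cite{Ki} on symplectic torus actions with fixed points; see also \cite{HK}. Like McDuff's, our proof rests on the concavity of the Duistermaat--Heckman function, for which we refer also to \cite{CK}.

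Theorems \ref{main} and \ref{free} lead to a complete classification. For this we assume that the isotropy groups of $\G$ are connected, so that $B:=\uM$ is an integral affine manifold. Let $\Lambda\subset T^*B$ be its lattice, and let $\A$ be the locally constant sheaf of functions $f$ with $\d f\in\Lambda$. The Lagrangian Dixmier--Douady class of \cite{CFM2} can be viewed as a class
\[
c_2(\G)\in H^3(B,\A).
\]
A \textbf{surface bundle} $\rho:P\to B$ will be a locally trivial, fiberwise oriented bundle whose fiber is a closed, connected, effective $2$-orbifold. In Subsection \ref{splittings} we attach to it a set $\Spl(P)$ of \textbf{splittings}. This set is non-empty if and only if $\rho^*c_2(\G)=0$, and it is then a torsor under $H^2(P,\A)$. A splitting has an area function on $B$. It also gives a homomorphism from the local group of each cone point into the corresponding fiber of $\sT$. We call the splitting \textbf{positive} if its area function is positive, and \textbf{smooth} if these homomorphisms are injective.

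\begin{Thm}[Classification]\label{class}
Let $\G$ be regular and proper, with connected isotropy groups and with $B$ compact and connected. There is a canonical bijection:
\[
\left\{\begin{gathered}\text{Isomorphism classes of}\\ \text{full complexity one spaces}\end{gathered}\right\}
\longleftrightarrow
\left\{\begin{gathered}\text{Isomorphism classes of pairs $(P,u)$, with}\\ \text{$P\to B$ a surface bundle and}\\ \text{$u\in\Spl(P)$ smooth and positive}\end{gathered}\right\}.
\]
\end{Thm}

The splitting $u$ plays the role of the Lagrangian Chern class in \cite{Du,Mol}. The realization problem over a fixed Poisson manifold was solved by Dazord and Delzant \cite{DD}. In Theorem \ref{class} the Poisson structure on $P$ is not part of the data, because Theorem \ref{main} recovers it from $u$.

Our last theorem describes what becomes of the obstruction in Mol's splitting theorem when the complexity is raised by one.

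\begin{Thm}[Splitting in complexity one]\label{split}
In the setting of Theorem \ref{class} the following hold.
\begin{itemize}
\item[a)] If there is a full complexity one space whose reduced spaces are not smooth tori, then $c_2(\G)$ is torsion.
\item[b)] Suppose that $B$ is aspherical with virtually polycyclic fundamental group. If $c_2(\G)$ is torsion, then there is a full complexity one space on which $\G$ acts freely, with reduced spaces of genus at least two.
\item[c)] Over $\R^3/\Z^3$ there is a groupoid with $c_2(\G)$ of infinite order that has a full complexity one space. Over $\R^{12}/\Z^{12}$ there is a groupoid that has none.
\end{itemize}
\end{Thm}

\begin{Ex}
If $\G$ acts freely on a full complexity one space $S$, then the gauge groupoid $(S\times_MS)/\G$ is a compact, source-connected symplectic groupoid over $P=\uS$, Morita equivalent to $\G$. Hence $P$ is a Poisson manifold of compact type in the sense of \cite{CFM1}, with two-dimensional leaves. Parts $b$ and $c$ thus produce such manifolds with integrations of non-zero Lagrangian Dixmier--Douady class. In part $c$, $P$ is a five-dimensional nilmanifold.
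\end{Ex}

These results stop short of a classification of all complexity one spaces by combinatorial data. Theorem \ref{main} holds in full generality, but we classify the underlying smooth actions only in the setting of Theorem \ref{class}. In particular, we give no analogue of the paintings of \cite{KT2} for non-regular groupoids. \\

\textbf{\underline{Brief outline:}} Part 1 contains the proof of Theorem \ref{main} and Part 2 that of Theorem \ref{free}. They can be read independently. In Part 3 we define splittings and prove Theorems \ref{class} and \ref{split}. \\

\textbf{\underline{Conventions:}} Manifolds and Lie groupoids are Hausdorff and second countable. The cohomology of an orbifold is that of an \'etale groupoid presenting it. On $T^*B/\Lambda$ we use the symplectic form whose pull-back along a section $\alpha$ is $\d\alpha$.

\section{Hamiltonian structures on a given action}
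In this part $S$ is an admissible $\G$-space of dimension $2n$. We first show that the Liouville form depends affinely on the Hamiltonian structure. We then define the areas of the reduced surfaces and prove Theorem \ref{main}.

\subsection{Background}\label{back}
Let $\omega$ be a Hamiltonian structure defined near the orbit $\O$ through $p$, and write $H=\G_p$ and $V=V_p$. Equation (\ref{ham}) implies that $\ker\d J_p=(T_p\O)^\omega$. We use two known facts.

\emph{The normal form} (see \cite{Mol1}, and \cite{SL} for groups). There is a slice through $p$ that is an $H$-invariant neighbourhood of the origin in $\h^0\times V$, where $\h^0$ is the annihilator of $\h=\mathrm{Lie}(H)$ in the dual of the isotropy Lie algebra at $J(p)$. The quotient of the slice by $H$ is a neighbourhood of $\O$ in $\uS$, and its invariant smooth functions are the $\G$-invariant smooth functions near $\O$. The form $\omega$ restricts to the linear symplectic form on $V$. The reduced space is locally $J_V^{-1}(0)/H$, with $J_V$ the quadratic momentum map. It is stratified by orbit type, and the stratum through the origin is $V^H$.

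\emph{The de Rham theorem} (see \cite{PPT,Wa}). A proper Lie groupoid has invariant smooth partitions of unity. Its closed basic forms of positive degree have basic primitives near each orbit, and its basic forms compute the real cohomology of the orbit space. This applies both to $\G$ and to the action groupoid of $S$.

\subsection{The Liouville form}
Let $H^0$ be the identity component of $H$ and put $W_p:=V^{H^0}$. A generic vector $v\in W_p$ lies in $J_V^{-1}(0)$, has a finite orbit, and has a stabilizer that fixes $W_p$ pointwise. So the stratum through $v$ has dimension $\dim W_p$. Since $W_p$ is symplectic, admissibility gives $\dim W_p\in\{0,2\}$.

\begin{lemma}\label{affine}
Let $\omega$ be as above and let $\beta$ be a basic $2$-form near $\O$, not necessarily closed. Then at $p$:
\[
(\omega+\beta)^n=(1+b)\,\omega^n,
\]
where $b=0$ if $W_p=0$, and otherwise $b$ is defined by $\beta|_{W_p}=b\,\omega|_{W_p}$.
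\end{lemma}

\begin{proof}
Basic forms are annihilated by vectors tangent to orbits. In particular, $\beta_p$ induces a form on $V$. We claim that $\h\cdot V$ lies in its kernel. Extend $\xi\in\h$ to a local section of the Lie algebroid of $\G$, and let $X$ be the induced vector field on $S$. Then $X(p)=0$, and on $\ker\d J_p$ the linearized flow of $X$ is the action of $\exp(t\xi)$. Differentiating $\iota_X\beta=0$ at $p$ along $w\in\ker\d J_p$ gives $\beta_p(\xi\cdot w,\cdot)=0$, as claimed.

Define $A$ on $T_pS$ by $\omega(Av,w)=\beta(v,w)$. It vanishes on $T_p\O$ and takes values in $(T_p\O)^\omega=\ker\d J_p$. So $\det(1+tA)$ can be computed on $V$. The decomposition $V=W_p\oplus\h\cdot V$ is $\omega$-orthogonal, and the operator induced by $A$ is $b$ on the first summand and $0$ on the second. Hence $\det(1+tA)=(1+tb)^2$. The polynomial $(\omega+t\beta)^n/\omega^n$ is the square root of this that equals $1$ at $t=0$.
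\end{proof}

Any two solutions of (\ref{ham}) differ by a basic form, and near each orbit one solution is symplectic. Call a solution $\varpi$ \textbf{positive} at $p$ if $\varpi^n$ is a positive volume element there. The lemma has the following consequences.
\begin{itemize}
\item[(P1)] At each point, $\varpi^n$ is an affine function of the solution $\varpi$. So positivity is a convex condition.
\item[(P2)] If $f$ is an invariant function on $M$ and $\eta$ is a basic $1$-form, then adding $J^*\d f\wedge\eta$ to $\varpi$ does not change $\varpi^n$. Indeed, $J^*\d f$ vanishes on $\ker\d J$.
\item[(P3)] The local Hamiltonian structures in the definition of admissibility all orient $W_p$ in the same way. If $W_p\neq0$, then $\varpi$ is positive at $p$ if and only if it is positive on $W_p$.
\end{itemize}

\subsection{Areas of the reduced surfaces}\label{areas}
Fix a reduced space $Y$. It is compact. By the normal form, it is the union of a finite set $Y_0$ of point strata and finitely many reduced surfaces $\Sigma$, each open in $Y$. If the orbit of $p$ belongs to $\Sigma$, then the tangent space of $\Sigma$ there is $V_p^{\G_p}=W_p$. So $\Sigma$ is oriented by (P3), and each formal structure $\varpi$ induces a smooth $2$-form $\varpi_\Sigma$ on it.

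\begin{lemma}\label{stokes}
The integral $\int_\Sigma\varpi_\Sigma$ converges absolutely, and it depends only on the cohomology class of $\varpi$.
\end{lemma}

\begin{proof}
This is a simple case of the Stokes theorem in \cite{Sj}. Near a point of $Y_0$, the space $Y$ is the cone over the quotient by $H$ of the intersection of $J_V^{-1}(0)$ with the unit sphere of $V$. This quotient is a compact $1$-manifold, so it is covered by the images of finitely many smooth compact arcs in the sphere. Both $\varpi$ and any basic $1$-form $\eta$ restrict to smooth forms near the origin of $V$. Thus $\varpi_\Sigma$ is integrable near the cone point, and the integral of $\eta$ over the circles of radius $r$ is $O(r)$. By Stokes' theorem, $\int_\Sigma\d\eta=0$.
\end{proof}

We call this integral the \textbf{area} of $\Sigma$. The next statement is the local form of Theorem \ref{main}$b$.

\begin{prop}\label{local}
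Let $\varpi$ be a formal structure that gives positive area to every reduced surface in $Y=\uJ^{-1}(y)$. Then there are a basic $1$-form $\eta$ on $S$ and a neighbourhood $\underline U$ of $y$ in $\uM$ such that $\varpi+\d\eta$ is positive over $\underline U$.
\end{prop}

\begin{proof}
Near each point of $Y_0$, the form $\varpi$ differs from a positive Hamiltonian structure by a closed basic form, and this has a basic primitive. Cut off these primitives by invariant functions and subtract their differentials. By Lemma \ref{stokes} the areas are unchanged, so we may assume that $\varpi$ is positive near $Y_0$.

On each reduced surface $\Sigma\subset Y$, the form $\varpi_\Sigma$ is now positive outside a compact set and has positive integral. Choose a compact connected subsurface $C$ such that $\varpi_\Sigma$ is positive off the interior of $C$ and $\int_C\varpi_\Sigma>0$. There is then a positive form on $\Sigma$ that agrees with $\varpi_\Sigma$ outside $C$ and has the same integral. It equals $\varpi_\Sigma+\d\zeta$ for some compactly supported $1$-form $\zeta$ on $\Sigma$.

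Write $\zeta$ as a finite sum $\sum g_j\,\d h_j$, with $g_j$ and $h_j$ supported in small discs. In a slice, a function on $V^H$ extends invariantly by means of the projection onto $V^H$. So $g_j$ and $h_j$ extend to invariant smooth functions on $S$ that vanish near $Y\setminus\Sigma$, and $\zeta$ extends to a basic form with the same property. Let $\eta$ be the sum of these extensions over all $\Sigma\subset Y$.

By (P3), $\varpi+\d\eta$ is positive at all points over $y$. The set where it is not positive is closed and invariant. Since $\uJ$ is proper into its image, the image of this set misses a neighbourhood of $y$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For part $a$, cover $S$ by invariant open sets with Hamiltonian structures $\omega_i$, and choose a subordinate invariant partition of unity $f_i$. The form $\varpi'=\sum f_i\omega_i$ satisfies (\ref{ham}). Since $\Omega$ is closed, $\d\varpi'$ is basic. Put
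\[
o(S):=[\d\varpi']\in H^3(\uS;\R).
\]
The solutions of (\ref{ham}) are the forms $\varpi'+\beta$ with $\beta$ basic. So $o(S)$ is independent of the choices, and part $a$ follows from the de Rham theorem.

In part $b$, necessity follows from (P3). For sufficiency we glue by a partition of unity on the base, as in Thurston's construction \cite{Th}. Proposition \ref{local} gives invariant open sets $U_i\subset M$ covering $J(S)$ and basic forms $\eta_i$ such that $\varpi+\d\eta_i$ is positive over $U_i$. Let $f_i$ be an invariant partition of unity on $\bigcup U_i$ subordinate to this cover, and put $\eta=\sum(J^*f_i)\,\eta_i$. By (P2) and (P1),
\[
(\varpi+\d\eta)^n=\sum_i(J^*f_i)\,(\varpi+\d\eta_i)^n>0 .
\]
Hence $\varpi+\d\eta$ is a Hamiltonian structure of the required kind.

For part $c$, suppose that $\omega_0$ and $\omega_1=\omega_0+\d\eta$ are positive, with $\eta$ basic. By (P1), each $\omega_t=\omega_0+t\,\d\eta$ with $0\le t\le1$ is a Hamiltonian structure. Define $X_t$ by $\iota_{X_t}\omega_t=-\eta$. As $\eta$ vanishes on the orbits, $\d J(X_t)=0$. For any vector $(a,v)$ tangent to $\G\times_MS$, equation (\ref{ham}) gives
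\[
\omega_t\big(\d m(0,X_t),\d m(a,v)\big)=\omega_t(X_t,v)=-\eta(v)=-\eta\big(\d m(a,v)\big).
\]
Since $m$ is a submersion, $\d m(0,X_t)=X_t\circ m$. The fibers of $J$ are compact, because the reduced spaces and the isotropy groups are. So the flow $\varphi_t$ of $X_t$ exists for $0\le t\le1$. It preserves $J$ and is equivariant, and $\varphi_t^*\omega_t=\omega_0$ by Moser's computation.

Conversely, let $X_t$ generate an equivariant isotopy $\varphi_t$ preserving $J$, and let $\omega$ be a formal structure. Contracting (\ref{ham}) with $(0,X_t)$ shows that $\iota_{X_t}\omega$ is basic. Hence
\[
\varphi_1^*\omega-\omega=\d\int_0^1\varphi_t^*(\iota_{X_t}\omega)\,\d t
\]
is the differential of a basic form. \qed

\section{Local freeness}
In this part we prove Theorem \ref{free}. The hypotheses and the conclusion are invariant under symplectic Morita equivalence. So we may restrict to a complete transversal and assume that $\G/\sT$ is \'etale.

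\subsection{The Duistermaat--Heckman function}
Now $M$ is an integral affine manifold of some dimension $q$, and $\dim S=2q+2$. The case $q=0$ is trivial, so let $q>0$. Each point of $M$ has a neighbourhood $U$ that is identified with a convex open subset of the dual Lie algebra of a torus $T$, such that $\G|_U$ is source-proper and $J^{-1}(U)$ is a Hamiltonian $T$-manifold \cite[Section 1.3]{Mol}. Its momentum map is proper onto $U$ and has connected fibers.

Let $f$ be the density of the push-forward of the Liouville measure with respect to the integral affine volume. At regular values it is the area of $J^{-1}(x)/T$, up to a normalizing constant \cite{DH}. It is invariant under $\G$, since Lagrangian bisections act by symplectomorphisms.

\begin{prop}\label{concave}
On $U$, the function $f$ agrees almost everywhere with a concave function. If this function is constant, then all stabilizers of $T$ on $J^{-1}(U)$ are finite.
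\end{prop}

\begin{proof}
Fix a rational direction $v$ and let $K\subset T$ be the subtorus of codimension one whose Lie algebra annihilates $v$. By Sard's theorem, for almost every line $\ell$ parallel to $v$ that meets $U$, the quotient $X_\ell=J^{-1}(\ell\cap U)/K$ is a symplectic $4$-orbifold. The circle $T/K$ acts on it, with a proper momentum map onto the open interval $\ell\cap U$ that has connected fibers. For almost every $\ell$, its Duistermaat--Heckman function is a constant multiple of $f|_\ell$.

No fixed component of $X_\ell$ is a local extremum of the momentum map. Such a component would be open and closed in its level set, hence equal to it. By properness, the nearby levels on one side would then be empty. It follows that every fixed point is isolated, with a local model $\mathbb C^2/\Gamma$ and weights $a$ and $-b$, where $a,b>0$.

We now apply the wall-crossing formula of \cite{GLS}, which is local and holds for orbifolds as well. It says that the Duistermaat--Heckman function of $X_\ell$ is continuous and piecewise affine, and that each fixed point lowers its slope by a positive multiple of $1/(ab|\Gamma|)$. So $f|_\ell$ is concave, and it is affine only if $X_\ell$ has no fixed points.

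Thus $\partial_v^2f\le0$ as a distribution for all rational $v$, and by continuity for all $v$. This proves the first assertion.

Suppose that some point has a stabilizer $H$ of dimension $h>0$. Since $H$ acts faithfully on the symplectic normal representation, we can choose $h-1$ linearly independent weights of $H^0$. A small vector whose non-zero components are exactly those of these weights has a one-dimensional stabilizer. Near the corresponding point, the fixed set of the identity component of that stabilizer is a symplectic submanifold, which $J$ maps submersively onto an open subset of a hyperplane. Choose $v$ transverse to this hyperplane. Then $X_\ell$ has a fixed point for a set of lines $\ell$ of positive measure, so $f$ is not constant.
\end{proof}

\subsection{Proof of Theorem \ref{free}}
Concave functions on open sets are continuous. So, by Proposition \ref{concave}, $f$ is represented by a continuous, invariant, locally concave function on $M$. It attains its minimum, since $\uM$ is compact. A concave function is constant near an interior minimum. So the set of minima is open and closed, and $f$ is constant because $\uM$ is connected. By Proposition \ref{concave} again, all stabilizers of $\sT$ are finite. Then all values of $J$ are regular, and the statement on areas follows. \qed

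\section{Surface bundles and the Lagrangian Dixmier--Douady class}
In this part $\G$ is regular and proper with connected isotropy groups, and $B$ is compact and connected. We describe locally free spaces by cocycles, and then prove Theorems \ref{class} and \ref{split}.

\subsection{Background}
We recall from \cite{CFM2} the description of $\G$ up to Morita equivalence. From now on $\sT$ denotes $T^*B/\Lambda$, and $\L$ is its sheaf of Lagrangian sections. Choose a finite good cover $\{U_i\}$ of $B$ together with lifts $U_i\to M$ of the inclusions. The arrows of $\G$ from the lift of $U_j$ to that of $U_i$ form a symplectic $\sT$-torsor over $U_{ij}$. This has a Lagrangian section $g_{ij}$, where we take $g_{ii}=1$, and
\[
c_{ijk}=g_{ij}\,g_{jk}\,g_{ik}^{-1}\in\L(U_{ijk})
\]
is a \v Cech cocycle. The exact sequence $0\to\A\to C^\infty_B\to\L\to0$ identifies $H^2(B,\L)$ with $H^3(B,\A)$, and $c_2(\G)=[c]$. Every class arises from some groupoid.

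We replace $\G$ by its pull-back to $\bigsqcup U_i$, which does not change the category of Hamiltonian spaces \cite{Xu}. A Hamiltonian space is then a family of Hamiltonian $\sT$-spaces $S_i\to U_i$ with isomorphisms $\psi_{ij}:S_j\to S_i$ over $U_{ij}$ such that
\[
\psi_{ij}\psi_{jk}=c_{ijk}\cdot\psi_{ik}.
\]
The same description applies to $\G$-spaces with formal structures.

\subsection{Splittings}\label{splittings}
Let $\rho:P\to B$ be a surface bundle. Let $\L_P$ be the sheaf of closed $1$-forms on $P$ modulo the pull-backs of sections of $\Lambda$. From the exact sequence $0\to\A\to C^\infty_P\to\L_P\to0$ we get
\[
H^k(P,\L_P)\cong H^{k+1}(P,\A),\qquad k\ge1 .
\]
We define $\Spl(P)$ to be the set of isomorphism classes of $\rho^*c$-twisted $\L_P$-torsors on $P$.

Concretely, take an atlas of contractible orbifold charts $X_\alpha\to P$, each mapping into some $U_{i(\alpha)}$, and put $X_{\alpha\beta}=X_\alpha\times_PX_\beta$. A splitting is represented by sections $u_{\alpha\beta}$ of $\L_P$ over $X_{\alpha\beta}$ with $\delta u=\rho^*c$, up to coboundaries and refinement. By the usual theory of gerbes, $\Spl(P)$ is non-empty if and only if $\rho^*c_2(\G)=0$, and it is then a torsor under $H^1(P,\L_P)=H^2(P,\A)$.

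By a \textbf{formal space over $P$} we mean a family of principal $\sT$-orbibundles $S_i\to\rho^{-1}(U_i)$, with formal structures and with isomorphisms $\psi_{ij}$ over $P$ as above. Two formal spaces are \textbf{equivalent} if they become isomorphic over the identity of $P$ after adding to one of the formal structures the differential of a $1$-form on $P$.

\begin{prop}\label{cocycle}
Equivalence classes of formal spaces over $P$ are canonically in bijection with $\Spl(P)$.
\end{prop}

\begin{proof}
Let $F\subset\Omega^1_P$ be the sheaf of $1$-forms that vanish along the fibers of $\rho$. Maps into $\sT$ covering $\rho$ are the sections of $F/\Lambda$, and such a map $t$ pulls the symplectic form back to $\d t$.

Given a formal space with form $\varpi$, choose sections $s_\alpha$ of $S_{i(\alpha)}$ over the charts $X_\alpha$. Put $\sigma_\alpha=s_\alpha^*\varpi$, and define $t_{\alpha\beta}\in(F/\Lambda)(X_{\alpha\beta})$ by $\psi_{i(\alpha)i(\beta)}s_\beta=t_{\alpha\beta}\cdot s_\alpha$. Then
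\begin{equation}\label{data}
\delta t=\rho^*c,\qquad \d\sigma_\alpha=0,\qquad \sigma_\beta-\sigma_\alpha=\d t_{\alpha\beta}.
\end{equation}
Conversely, data satisfying (\ref{data}) define a formal space: glue the spaces $X_\alpha\times_B\sT$, each equipped with the sum of $\sigma_\alpha$ and the form on $\sT$. Choose $\eta_\alpha$ with $\d\eta_\alpha=\sigma_\alpha$, and set
\[
u_{\alpha\beta}=t_{\alpha\beta}+\eta_\alpha-\eta_\beta .
\]
These sections are closed and satisfy $\delta u=\rho^*c$. Changing $s_\alpha$ by a section $h_\alpha$ of $F$ and $\eta_\alpha$ by the same $h_\alpha$ leaves $u$ unchanged. So does adding a global $1$-form to all of the $\eta_\alpha$. Changing $\eta_\alpha$ by closed forms changes $u$ by a coboundary. Hence we obtain a map from equivalence classes to $\Spl(P)$.

To see that it is surjective, let $u$ be given. Since $\rho^*c$ takes values in $F/\Lambda$, the image of $u$ in the fine sheaf $\Omega^1_P/F$ is a cocycle, and therefore a coboundary. So there are $\eta_\alpha$ for which $t_{\alpha\beta}:=u_{\alpha\beta}-\eta_\alpha+\eta_\beta$ lies in $F/\Lambda$. Then $t$ and $\sigma_\alpha=\d\eta_\alpha$ satisfy (\ref{data}).

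To see that it is injective, suppose that $(t,\eta)$ and $(t',\eta')$ define the same splitting. After refining the atlas and adding closed forms to the $\eta'_\alpha$, we may assume that $u=u'$. The forms $\eta'_\alpha-\eta_\alpha$ then agree on overlaps modulo $F$. So $\eta'_\alpha-\eta_\alpha=\theta+h_\alpha$ for a global $1$-form $\theta$ and sections $h_\alpha$ of $F$. It follows that
\[
t'_{\alpha\beta}=t_{\alpha\beta}+h_\beta-h_\alpha,\qquad \sigma'_\alpha=\sigma_\alpha+\d h_\alpha+\d\theta ,
\]
which says that the two formal spaces are equivalent.
\end{proof}

By (\ref{data}), the restrictions of the $\sigma_\alpha$ to a fiber of $\rho$ glue to a $2$-form. Its integral defines the \textbf{area function} $a_u:B\to\R$, which depends only on $u$. We can add to the data (\ref{data}) any data $(t^0,\sigma^0)$ that satisfy (\ref{data}) with $c=0$. Under this operation the area functions add.

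The restriction of $t_{\alpha\alpha}$ to the local group of a cone point is a homomorphism into the corresponding fiber of $\sT$. The $S_i$ are manifolds exactly when all of these homomorphisms are injective. This is the smoothness condition of the introduction. It is vacuous if there are no cone points.

\subsection{Proof of Theorem \ref{class}}
Let $S$ be a full complexity one space. By Theorem \ref{free}, each $S_i\to U_i$ is a proper submersion, so it is equivariantly locally trivial. The quotient orbifolds $S_i/\sT$ therefore glue to a surface bundle $P$, oriented by the reduced forms. Its fibers are effective because $\sT$ acts freely on a dense subset. Proposition \ref{cocycle} assigns to $S$ a splitting $u$, which is smooth and positive. Isomorphic spaces give isomorphic pairs $(P,u)$.

Conversely, let $(P,u)$ be a pair with $u$ smooth and positive, and let $(S,\varpi)$ be a formal space representing $u$. Then $S$ is a manifold, $\sT$ acts locally freely on it, and $J$ is a submersion. By (\ref{ham}), a formal structure pairs $T_p\O$ non-degenerately with $T_pS/\ker\d J_p$ and annihilates $T_p\O$ on $\ker\d J_p$. So it is non-degenerate at $p$ exactly when it is non-degenerate on $V_p$, the tangent plane to the fiber of $P$.

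Near any fiber, choose a trivialization of $P$ and add to $\varpi$ a large multiple of an area form pulled back from the fiber. This gives a local Hamiltonian structure that is positive on the fibers of $P$. By Lemma \ref{affine}, all such structures induce the same orientation, so $S$ is admissible. Its reduced surfaces are the fibers of $P$ with the cone points removed, and their areas are the values of $a_u$. By Theorem \ref{main}$b$, $\varpi$ is cohomologous to a Hamiltonian structure. The basic forms on $S$ are the forms on $P$, so this structure still represents $u$. This proves surjectivity.

Finally, suppose that $(S,\omega)$ and $(S',\omega')$ give isomorphic pairs. By Proposition \ref{cocycle} there is an equivariant diffeomorphism $\psi:S\to S'$ over $M$, preserving the orientations of the reduced surfaces, such that $\psi^*\omega'$ is cohomologous to $\omega$. By (P3) these two forms induce the same orientation of $S$. So the spaces are isomorphic by Theorem \ref{main}$c$. \qed

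\subsection{Proof of Theorem \ref{split}}
\subsubsection{The obstruction}
Let $(P,u)$ correspond to a full complexity one space, so that $\rho^*c_2(\G)=0$. Suppose first that the fiber $\Sigma$ has no cone points, and let $e$ be the Euler class of the vertical tangent bundle. The projection formula gives
\[
\chi(\Sigma)\,c_2(\G)=\rho_!\big(e\cup\rho^*c_2(\G)\big)=0 .
\]
So $c_2(\G)$ is torsion unless $\Sigma$ is a torus.

If there are cone points, they form a suborbifold $Z\subset P$ whose underlying space is a finite cover of $B$. With coefficients in $\A\otimes\Q$, the cohomology of $Z$ is that of its underlying space, and the cohomology of $B$ injects into it by transfer. Since $B$ is compact, it follows that $c_2(\G)$ is torsion. This proves part $a$.

\subsubsection{Torsion classes}
Let $\Pi=\pi_1(B)$ and suppose that $k\,c_2(\G)=0$ with $k>0$. The sheaf $\A$ is a torsion-free extension of $\Lambda$ by $\R$. So $\A/k\A=\Lambda/k\Lambda$ is a local system of finite groups; let $N$ be the corresponding $\Pi$-module. The class $c_2(\G)$ is the Bockstein of some
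\[
b\in H^2(B,\A/k\A)=H^2(\Pi,N).
\]
Virtually polycyclic groups are good in the sense of Serre \cite[I.2.6]{Se}: their cohomology with finite coefficients is that of their profinite completion. So $b$ is inflated from a class in $H^2(Q,N)$, for some finite quotient $Q$ of $\Pi$. Let $Q'$ be the corresponding extension of $Q$ by $N$.

Choose a closed oriented surface $\Sigma_0$ of genus at least two with a surjection $\pi_1(\Sigma_0)\to Q'$. Let $\Sigma\to\Sigma_0$ be the Galois cover defined by the composite onto $Q$, and put
\[
P=(\widetilde B\times\Sigma)/\Pi ,
\]
where $\Pi$ acts on $\Sigma$ through $Q$. The $Q$-covers of $P$ pulled back from $B$ and from $\Sigma_0$ are isomorphic. So the homomorphism $\pi_1(P)\to\Pi\to Q$ lifts to $Q'$. Hence $\rho^*b=0$, and therefore $\rho^*c_2(\G)=0$.

Take any splitting of $P$, and add to its forms $\sigma_\alpha$ a large multiple of the pull-back of an area form on $\Sigma_0$. The result is positive, since $B$ is compact. Part $b$ now follows from Theorem \ref{class}.

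\subsubsection{Classes of infinite order}
Let $B=\R^{3r}/\Z^{3r}$, with coordinates $\theta_1,\dots,\theta_{3r}$. For $1\le i\le r$, let $e_i\in H^2(B,\Z)$ be the class of $\d\theta_{3i-2}\wedge\d\theta_{3i-1}$. Let $y_i\in H^1(B,\A)$ be the class of the group cocycle
\[
\gamma\mapsto \tfrac12(\theta_{3i}+\gamma_{3i})^2-\tfrac12\theta_{3i}^2,\qquad\gamma\in\Z^{3r}.
\]
Choose $\G$ with $c_2(\G)=\sum_ie_i\cup y_i$. The map $\A\to\R$ that sends $f$ to $\sum_i\partial f/\partial\theta_{3i}$ takes this class to that of
\[
\Phi=\sum_{i=1}^r\d\theta_{3i-2}\wedge\d\theta_{3i-1}\wedge\d\theta_{3i}.
\]
In particular, $c_2(\G)$ has infinite order.

Take $r=1$. Let $P$ be the product of a circle with the principal circle bundle over $B$ of Euler class $e_1$. Then $\rho^*e_1=0$, so $P$ has a splitting. Let $\alpha$ be a connection form on the circle bundle with $\d\alpha=\d\theta_1\wedge\d\theta_2$, and let $\beta$ be the angular form on the circle factor, both with integral $1$ over their circles. Consider the principal $3$-torus bundle over $P$ with a connection $(A_1,A_2,A_3)$ of curvature $(-\d\theta_2\wedge\beta,0,0)$. The form
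\[
A_1\wedge\d\theta_1+A_2\wedge\d\theta_2+A_3\wedge\d\theta_3+\alpha\wedge\beta
\]
is closed. It makes this bundle a formal space for the cocycle $c=0$, with area function $1$ for the fiber orientation $\alpha\wedge\beta$. Adding a large multiple of its data (\ref{data}) to any splitting of $P$ gives a positive splitting. By Theorem \ref{class}, $\G$ has a full complexity one space.

Now take $r=4$, and suppose that there is a full complexity one space. By part $a$, the fiber of $P$ is a smooth torus, and we have $\rho^*[\Phi]=0$. Abelian subgroups of $SL_2(\Z)$ are virtually cyclic. So the monodromy of $P$ becomes trivial over a finite cover $B'$ of a linear subtorus of codimension at most one. The identity component of the diffeomorphism group of the $2$-torus retracts onto the translations \cite{EE}. Hence $P$ becomes a principal torus bundle over $B'$.

The real cohomology of this bundle is computed by the algebra of constant forms on $B'$, with two generators $\alpha_1,\alpha_2$ adjoined whose differentials are constant $2$-forms $\epsilon_1,\epsilon_2$. Since $\Phi$ is exact in this algebra, comparing the terms free of $\alpha_1$ and $\alpha_2$ gives
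\[
\Phi|_{B'}=\epsilon_1\wedge\lambda_1+\epsilon_2\wedge\lambda_2
\]
for constant $1$-forms $\lambda_1,\lambda_2$. So $\Phi$ vanishes on some $9$-dimensional subspace of $\R^{12}$.

The set of such subspaces is closed in the Grassmannian, and it is invariant under the diagonal matrices that preserve $\Phi$. These include a one-parameter subgroup with twelve distinct weights. Passing to the limit under it, we find a coordinate subspace of dimension $9$ on which $\Phi$ vanishes. But such a subspace omits only three coordinates, so it contains one of the four coordinate triples, and $\Phi$ is non-zero there. This contradiction completes the proof of part $c$. \qed

\end{document}
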